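\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Ainf}{$A_\infty$}
\newcommand{\Linf}{$L_\infty$}

\title{The Koszul complex and the Poincar\'e--Birkhoff--Witt theorem
  for \Linf-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We give a short proof of Getzler's theorem that the cobar
  construction $\Omega CL$ of the Chevalley--Eilenberg coalgebra of an
  \Linf-algebra $L$ has an explicit natural contraction onto the
  symmetric algebra $SL$, which for a differential graded Lie algebra
  is a contraction onto the universal enveloping algebra $UL$. The
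  proof rests on Euler's identity in the Koszul complex and a
  telescoping sum.
\end{abstract}

Let $L$ be an \Linf-algebra over a field of characteristic zero, with
Chevalley--Eilenberg coalgebra $CL$. The cobar construction
$\Omega CL$ is a differential graded (dg) algebra containing the
tensor algebra of $L$, so symmetrization defines a morphism of
complexes $g:SL\to\Omega CL$. When $L$ is a dg Lie algebra,
$\Omega CL$ maps onto $UL$, and $UL$ is Koszul in the sense that this
map is a quasi-isomorphism.

Getzler \cite{Getzler} proved an explicit form of this statement. For
every \Linf-algebra $L$, he extends $g$ to a natural contraction of
$\Omega CL$ onto $SL$, given by formulas and satisfying the side
conditions. The contraction transfers the product of $\Omega CL$ to an
\Ainf-algebra structure $S_*L$ on $SL$. If $L$ is a dg Lie algebra,
then $S_*L$ is a dg algebra isomorphic to $UL$, which is the
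Poincar\'e--Birkhoff--Witt theorem. We reprove these assertions in
Theorem~\ref{contraction}, Corollary~\ref{envelope} and
Theorem~\ref{PBW}.

Earlier constructions first produce an exact homotopy for abelian $L$;
the brackets are then brought in by the perturbation lemma. Baranovsky
\cite{Baranovsky} deduces the existence of such a homotopy from the
contractibility of permutahedra, without a formula. Getzler dualizes
the homotopy of De~Wilde and Lecomte \cite{dWL}. He computes a
commutator by means of brace operations, proves that two operators are
derivations of the shuffle product, and finds the spectrum of one of
them. Dippell, Esposito, Schnitzer and Waldmann \cite{DESW} start from
the contraction of the Koszul complex, and carry it across a double
complex by two applications of the perturbation lemma; the side
conditions must then be checked separately (see the appendix of
\cite{Getzler}).

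The last of these is the closest to our approach. Our point is that no
exact homotopy is needed at the outset, and no separate treatment of
the abelian case. We apply the Koszul homotopy to each tail of a word
in $\Omega CL$, and call the sum $k$. The operator
$\Phi=1-[\delta,k]$ fixes $g(SL)$, and a one-line calculation,
followed by the argument of the graded Nakayama lemma, shows that it
is locally nilpotent modulo $g(SL)$. Hence $h=\sum_N k\Phi^N$ is a
contracting homotopy, and the side conditions follow from $kg=0$ and
$k^2=0$. For a dg Lie algebra, $UL$ is visibly a quotient of
$\Omega CL$, and we identify it with $S_*L$ by comparing two kernels.

Several of the ideas involved are old. That exactness of the Koszul
complex makes the cobar construction a resolution goes back to Priddy
\cite{Priddy}; see also \cite[\S2.3]{LV}. Braverman and Gaitsgory
\cite{BG} and Polishchuk and Positselski \cite{PP} derive
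Poincar\'e--Birkhoff--Witt theorems from Koszulness. Iterating
$1-[\delta,k]$ is the device of Forman's discrete flow \cite{Forman},
developed for general complexes by Tchernev \cite{Tchernev}. The
grading that we call excess, and its use in showing that higher
products vanish, are due to Baranovsky. Our contribution is the
operator $k$ and the argument of \S3. We prove everything that we use,
beyond the definitions of $CL$ and $\Omega CL$. The applications in
\cite{Getzler} to smooth functions and to the Gauss--Manin connection
are not discussed.

\subsection*{Summary of the paper}

\S1 fixes notation and compares $\Omega CL$ with the Koszul complex.

\S2 contains two general facts about contractions.

\S3 constructs the contraction of $\Omega CL$ onto $SL$.

\S4 identifies $S_*L$ with $UL$ when $L$ is a dg Lie algebra.

The appendix, on which the proof does not depend, sums the series for
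$h$ when $L$ is abelian.

\section{The cobar construction and the Koszul complex}

Differentials have degree $1$, the suspension satisfies $|sx|=|x|-1$,
and the Koszul sign rule is in force. Brackets of operators are graded
commutators. Algebras have no unit unless we adjoin one, which is
indicated by a superscript $+$. Let
\begin{equation*}
  SL = \bigoplus_{n\ge1} S^nL , \qquad
  C = \bigoplus_{n\ge1} S^n(sL) .
\end{equation*}
The coproduct $\Delta a=a'\otimes a''$ of a monomial $a\in C$ is the
sum over the ways of distributing its factors between two nonempty
monomials.

An \Linf-structure on the complex $(L,d)$ is a square-zero
coderivation $d+D_2+D_3+\cdots$ of $C$ of degree $1$, where
$d(sx)=-s\,dx$ and $D_r$ maps $S^n(sL)$ to $S^{n-r+1}(sL)$, vanishing
if $n<r$. The resulting dg coalgebra is $CL$. We write
$D_2(sx\,sy)=(-1)^{|x|}s[x,y]$. A dg Lie algebra is an \Linf-algebra
with $D_r=0$ for $r>2$.

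The cobar construction $\Omega=\Omega CL$ is the free algebra on
generators $\la a\ra$ of degree $|a|+1$, linear in $a\in C$. We write
$\la a_1|\ldots|a_m\ra$ for the word $\la a_1\ra\cdots\la a_m\ra$, and
identify $x\in L$ with $\la sx\ra$. The differential is
$\delta=\delta_0+d+\mu$, the sum of the derivations determined by
\begin{equation*}
  \delta_0\la a\ra = -(-1)^{|a'|}\la a'|a''\ra , \qquad
  d\la a\ra = -\la da\ra , \qquad
  \mu\la a\ra = -\sum_{r\ge2}\la D_ra\ra .
\end{equation*}
In particular,
\begin{equation}
  \label{relation}
  (\delta_0+\mu)\la sx\,sy\ra
  = (-1)^{|x|}\bigl( xy-(-1)^{|x||y|}yx-[x,y] \bigr) .
\end{equation}

The \textbf{weight} of a word $\la a_1|\ldots|a_m\ra$ is the total
number of factors in the monomials $a_i$, and its \textbf{excess} is
its weight minus $m$. The operators $\delta_0$ and $d$ preserve
weight, and $\mu$ lowers it. Let $\Omega_e$ be the span of the words
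of excess $e$. Then $\Omega_0$ is the tensor algebra of $L$, on which
$\delta_0$ and $\mu$ vanish, and $\Omega_{>0}$ is an ideal.

Let $f:\Omega^+\to SL^+$ be the morphism of algebras that is the
identity on $L$ and vanishes on $\Omega_{>0}$. Let
$g:SL^+\to\Omega^+$ be symmetrization,
\begin{equation*}
  g(x_1\cdots x_n) = \frac1{n!} \sum_{\pi\in S_n}
  \pm\, x_{\pi(1)}\cdots x_{\pi(n)} .
\end{equation*}
We have $fg=1$ and $\delta g=gd$. Moreover $f\delta_0=0$, because
$\delta_0$ lowers excess by one, and $\delta_0\la sx\,sy\ra$ is a
commutator. The ideal $I=\ker f$ vanishes in weights less than $2$,
and $\Omega=g(SL)\oplus I$.

The Koszul complex is the commutative algebra
\begin{equation*}
  K = S(sL\oplus L) = (C\otimes SL^+)\oplus SL ,
\end{equation*}
weighted by polynomial degree. It has two odd derivations $\partial$
and $\sigma$, with $\partial(sx)=x$, $\sigma x=sx$ and
$\partial x=\sigma(sx)=0$. Checking on generators, we find that
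$\sigma^2=[d,\sigma]=0$, and that $[\partial,\sigma]$ is
multiplication by the weight (Euler's identity). Thus the operator
$\kappa$, equal to $\sigma/n$ in weight $n$, satisfies
\begin{equation*}
  \partial\kappa+\kappa\partial = 1 , \qquad \kappa^2=0 .
\end{equation*}

We compare the two complexes by means of the maps
\begin{align*}
  q &: \Omega\to C\otimes SL^+ , & q(\la a\ra w) &= a\otimes f(w) , \\
  j &: C\otimes SL^+\to\Omega , & j(a\otimes v) &= \la a\ra\, g(v) ,
\end{align*}
where $w\in\Omega^+$. They preserve weight and anticommute with $d$.
Since $\Omega=s^{-1}C\otimes\Omega^+$, we have
\begin{equation*}
  qj=1 , \qquad \ker q = \Omega I .
\end{equation*}
The image of $\kappa$ lies in the domain of $j$. If $a\in C^+$ and
$a\otimes x_1\cdots x_r$ has weight $n$, then
\begin{equation}
  \label{jkappa}
  j\kappa(a\otimes x_1\cdots x_r) = \frac1{n\,(r-1)!} \sum_{\pi\in S_r}
  \pm\, \la sx_{\pi(1)}\,a\ra\, x_{\pi(2)}\cdots x_{\pi(r)} ,
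\end{equation}
with the sign of the rearrangement of $a,x_1,\ldots,x_r$; for $r=0$
the result is zero.

\begin{lemma}
  \label{compare}
  We have $g=j\kappa$ on $SL$, and $\partial q+q\delta_0=f$ on
  $\Omega$.
\end{lemma}
\begin{proof}
  The first formula is the case $a=1$ of \eqref{jkappa}. Since
  $\partial$ replaces one factor $sx$ of $a$ by $x$,
  \begin{equation*}
    \partial q(\la a\ra w) = f(\la a\ra w)
    + (-1)^{|a'|}\, a'\otimes f(\la a''\ra w) .
  \end{equation*}
  Since $f\delta_0w=0$, the last term equals $-q\delta_0(\la a\ra w)$.
\end{proof}

\section{Contractions and flows}

A \textbf{contraction} $(X,Y,F,g,h)$ consists of complexes
$(X,\delta)$ and $(Y,d)$, morphisms $F:X\to Y$ and $g:Y\to X$, and an
operator $h$ on $X$ of degree $-1$, such that
\begin{equation*}
  Fg=1 , \qquad [\delta,h]=1-gF , \qquad Fh=0 , \qquad hg=0 ,
  \qquad h^2=0 .
\end{equation*}
Our contraction will be obtained from Forman's flow.

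\begin{lemma}
  \label{flow}
  Let $g:Y\to X$ be an injective morphism of complexes, and let $k$ be
  an operator on $X$ of degree $-1$ with $kg=0$ and $k^2=0$. Suppose
  that each element of $X$ is carried into $g(Y)$ by some power of
  $\Phi=1-[\delta,k]$. Then the formulas
  \begin{equation*}
    gF = \lim_{N\to\infty}\Phi^N , \qquad h = \sum_{N\ge0} k\Phi^N
  \end{equation*}
  define a contraction $(X,Y,F,g,h)$.
\end{lemma}
\begin{proof}
  We have $\Phi g=g$. Once the sequence $\Phi^Nx$ enters $g(Y)$, it is
  therefore constant and annihilated by $k$. So $F$ and $h$ are
  defined, $Fg=1$ and $hg=0$. Since $\delta^2=k^2=0$, the operator
  $\Phi$ commutes with $\delta$ and $k$. Hence $F$ is a morphism of
  complexes, $h^2=0$, $gFh=hgF=0$, and
  $[\delta,h]=\sum_N(1-\Phi)\Phi^N=1-gF$.
\end{proof}

The next result is Kadeishvili's transfer theorem \cite{Kadeishvili}
(see also \cite{GLS}). We need it only to define $S_*L$, and include
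the usual inductive proof.

Let $BY=\bigoplus_{m\ge1}(sY)^{\otimes m}$ be the tensor coalgebra,
and let $t:BY\to Y$ be the projection onto words of length one, of
degree $1$. An \Ainf-structure on $Y$ is a square-zero coderivation
$b$ of $BY$ of degree $1$. It is determined by $tb$, whose components
are, up to sign, the operations of $Y$. If $X$ is a dg algebra, write
$\cup$ for the convolution product of maps from $BY$ to $X$. An
\Ainf-morphism from $Y$ to $X$ is a map $\gamma:BY\to X$ of degree $1$
such that $\delta\gamma+\gamma b+\gamma\cup\gamma=0$.

\begin{proposition}
  \label{transfer}
  Let $X$ be a dg algebra and $(X,Y,F,g,h)$ a contraction. The
  formulas
  \begin{equation*}
    \gamma = gt-h(\gamma\cup\gamma) , \qquad
    tb = -dt-F(\gamma\cup\gamma)
  \end{equation*}
  define, by recursion on length, an \Ainf-structure on $Y$ with
  differential $d$ and product $u*v=F\bigl(g(u)g(v)\bigr)$, and an
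  \Ainf{} quasi-isomorphism $\gamma$ with linear term $g$.
\end{proposition}
\begin{proof}
  Let $R=\delta\gamma+\gamma b+\gamma\cup\gamma$. We have $F\gamma=t$
  and $h\gamma=0$, hence $h\delta\gamma=\gamma-gt$. The two formulas
  now say that $hR=0$ and $FR=0$, so $R=h\delta R$. By the Leibniz
  rule,
  \begin{equation*}
    \delta R = Rb + R\cup\gamma-\gamma\cup R-\gamma b^2 .
  \end{equation*}
  Applying $h$ gives $R=h(R\cup\gamma-\gamma\cup R)$, and $R=0$ by
  induction on length. It follows that $\gamma b^2=0$, so $tb^2=0$,
  and the coderivation $b^2$ vanishes.
\end{proof}

\section{The contraction of $\Omega CL$ onto $SL$}

Define an operator $k$ of degree $-1$ on $\Omega^+$ by $k(1)=0$ and
\begin{equation}
  \label{recursion}
  k(\la a\ra w) = -j\kappa q(\la a\ra w) - (-1)^{|a|}\la a\ra\, k(w) .
\end{equation}
If $\omega_i$ denotes the degree of $\la a_1|\ldots|a_i\ra$, this
means that
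\begin{equation}
  \label{k}
  k\la a_1|\ldots|a_m\ra = -\sum_{i=1}^m (-1)^{\omega_{i-1}}
  \la a_1|\ldots|a_{i-1}\ra \; j\kappa q\la a_i|\ldots|a_m\ra .
\end{equation}
The $i$th term vanishes unless $a_{i+1},\ldots,a_m$ lie in $sL$. In
that case, by \eqref{jkappa}, one of these letters is absorbed into
$a_i$ and the others are symmetrized. Thus $k$ preserves weight and
raises excess by one; in particular, $fk=0$. We also have $[d,k]=0$,
since $d$ is a derivation that anticommutes with $j$, $\kappa$
and~$q$.

\begin{lemma}
  \label{properties}
  \mbox{}
  \begin{enumerate}
  \item[1)] $qk=-\kappa q$.
  \item[2)] If $u\in\Omega^+$ and $w\in I$, then
    $k(uw)=(-1)^{|u|}u\,k(w)$.
  \item[3)] $kg=0$, $kj=-j\kappa$ and $k^2=0$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  For 1), apply $q$ to \eqref{recursion}, and use $qj=1$ and $fk=0$.
  For 2), the first term of \eqref{recursion} vanishes when $w$ lies
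  in the ideal $I$, and we induct on the length of $u$.

  For 3), suppose that $kg=0$ in weights less than $n$, as is the case
  for $n=1$. Taking $w=g(v)$ in \eqref{recursion} gives $kj=-j\kappa$
  in weight $n$. By Lemma~\ref{compare},
  $kg=kj\kappa=-j\kappa^2=0$ in weight $n$. This proves the first two
  formulas, and shows that $kj\kappa=0$. Each term of \eqref{k} has
  the form $u\,j\kappa(z)$ with $j\kappa(z)\in\Omega_{>0}\subset I$,
  so $k$ annihilates it by 2).
\end{proof}

The main step of the proof is the following.

\begin{proposition}
  \label{nilpotent}
  Let $\Phi=1-[\delta,k]$. If $w\in\Omega$ has weight $n$, then
  $\Phi^Nw\in g(SL)$ for $N\ge\binom n2$.
\end{proposition}
\begin{proof}
  Let $\Phi_0=1-[\delta_0,k]$. Both $\delta_0$ and $k$ take values in
  $I$. On $I$, Lemma~\ref{compare} reads $q\delta_0=-\partial q$, so
  by Lemma~\ref{properties},
  \begin{equation*}
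    q(\delta_0k+k\delta_0) = -\partial qk-\kappa q\delta_0
    = (\partial\kappa+\kappa\partial)q = q \qquad\text{on $I$.}
  \end{equation*}
  In other words, $\Phi_0I\subset\ker q=\Omega I$. Part 2) of
  Lemma~\ref{properties} and the Leibniz rule for $\delta_0$ show that
  \begin{equation}
    \label{linear}
    \Phi_0(uw) = u\,\Phi_0(w) , \qquad u\in\Omega^+ ,\ w\in I .
  \end{equation}
  Hence $\Phi_0^NI$ lies in the product $\Omega\cdots\Omega I$ with
  $N$ factors $\Omega$, which vanishes in weights less than $N+2$. As
  $\Phi_0$ preserves weight, $\Phi_0^{n-1}$ annihilates the elements
  of $I$ of weight $n$.

  Now $\Omega=g(SL)\oplus I$, and $\Phi$ fixes $g(SL)$. Furthermore,
  $\Phi-\Phi_0=-[\mu,k]$ lowers weight. So $\Phi^{n-1}$ carries an
  element of weight $n$ into $g(SL)$, up to terms of lower weight. The
  result follows by induction on $n$.
\end{proof}

All the hypotheses of Lemma~\ref{flow} have now been verified.

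\begin{theorem}
  \label{contraction}
  Let $L$ be an \Linf-algebra, and give $SL$ the differential induced
  by that of $L$. With $k$ as in \eqref{k}, the maps
  \begin{equation*}
    F = \lim_{N\to\infty} f\bigl(1-[\delta,k]\bigr)^N , \qquad
    h = \sum_{N\ge0} k\bigl(1-[\delta,k]\bigr)^N
  \end{equation*}
  form a contraction $(\Omega CL,SL,F,g,h)$. In weight $n$, the limit
  is attained at $N=\binom n2$, and only the terms with $N<\binom n2$
  contribute to the sum.
\end{theorem}

The formulas involve no choices, so the contraction is natural for
strict morphisms of \Linf-algebras. If $L$ is abelian, that is,
$\mu=0$, then $f\Phi=f\Phi_0=f$, and so $F=f$. For general $L$, we
apply Proposition~\ref{transfer} and obtain the
Poincar\'e--Birkhoff--Witt theorem for \Linf-algebras.

\begin{corollary}
  \label{envelope}
  The complex $SL$ carries an explicit natural \Ainf-algebra structure
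  $S_*L$, and $g$ extends to an explicit natural \Ainf{}
  quasi-isomorphism from $S_*L$ to $\Omega CL$.
\end{corollary}

For example, $k(xy)=\frac12(-1)^{|x|}\la sx\,sy\ra$ for $x,y\in L$,
and \eqref{relation} gives $x*y=xy+\frac12[x,y]$.

\section{The universal enveloping algebra}

Now let $L$ be a dg Lie algebra. By definition, $UL$ is the quotient
of the tensor algebra $\Omega_0$ by the ideal generated by the
right-hand sides of \eqref{relation}; the usual unital enveloping
algebra is $UL^+$. This ideal is $(\delta_0+\mu)\Omega_1$, since
$\Omega_1$ is spanned by the words $u\la sx\,sy\ra v$ with
$u,v\in\Omega_0^+$. The operator $\delta_0+\mu$ now lowers excess by
exactly one, while $d$ preserves it. It follows that the projection
$p:\Omega\to\Omega_0\to UL$ is a morphism of dg algebras, with
\begin{equation}
  \label{kernel}
  \ker p = \Omega_{>0}+\delta\,\Omega_{>0} .
\end{equation}
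It also follows that $\Phi=1-[\delta_0+\mu,k]$ preserves excess, so
that
\begin{equation}
  \label{excess}
  F(\Omega_{>0})=0 , \qquad h(\Omega)\subset\Omega_{>0} .
\end{equation}

\begin{theorem}
  \label{PBW}
  If $L$ is a dg Lie algebra, then $S_*L$ is a dg algebra, and the
  symmetrization map $\psi=pg:S_*L\to UL$ is an isomorphism of dg
  algebras, equal to the identity on $L$. Moreover $\psi F=p$, so that
  $(\Omega CL,UL,p,g\psi^{-1},h)$ is a contraction.
\end{theorem}
\begin{proof}
  By \eqref{excess}, $ph=0$. Applying $p$ to $[\delta,h]=1-gF$ gives
  $p=\psi F$, so $\psi$ is surjective. The morphism of complexes $F$
  vanishes on $\Omega_{>0}$, and hence on $\ker p$, by
  \eqref{kernel}. If $\psi(v)=0$, then $v=Fg(v)=0$, so $\psi$ is
  injective. It is multiplicative, since
  \begin{equation*}
    \psi(u*v) = \psi F\bigl(g(u)g(v)\bigr) = p\bigl(g(u)g(v)\bigr)
    = \psi(u)\psi(v) .
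  \end{equation*}
  Finally, on a word of $BSL$ of length at least $3$, each term of
  $\gamma\cup\gamma$ has a factor in the image of $h$. It therefore
  lies in the ideal $\Omega_{>0}$, where $F$ vanishes. Thus the higher
  products of $S_*L$ are zero.
\end{proof}

In particular, $p$ is a quasi-isomorphism: $UL$ is Koszul. For the
coshuffle coproducts, $p$ is a morphism of bialgebras, as one sees on
generators, and its section $g\psi^{-1}$ is a morphism of coalgebras,
because symmetrization is.

Our homotopy is not that of \cite{Getzler}, but the proof of
Theorem~\ref{PBW} applies to any contraction that extends $g$ and
satisfies \eqref{excess}. Getzler's does so, since his homotopy for
the abelian case raises excess by one. For a dg Lie algebra, his
projection and his algebra $S_*L$ are therefore the same as ours. (His
isomorphism from $UL$ to $S_*L$ is written $x\mapsto\frac12x$. Such a
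scalar reflects the normalization of the bracket: multiplying $D_2$ by
$c\ne0$ changes $\psi^{-1}$ to $x\mapsto x/c$ on $L$.)

\section*{Appendix. A closed formula in the abelian case}

Suppose that $\mu=0$, so that $\Phi=\Phi_0$. Define a map $W$ on $K^+$
by setting $W=\sum_{N\ge0}\Phi^Nj\kappa$ on $C\otimes SL^+$, and $W=g$
on $SL^+$. Since $h=\sum_N\Phi^Nk$, equations \eqref{k} and
\eqref{linear} give
\begin{equation*}
  h\la a_1|\ldots|a_m\ra = -\sum_{i=1}^m (-1)^{\omega_{i-1}}
  \la a_1|\ldots|a_{i-1}\ra\;
  W\bigl(a_i\otimes f\la a_{i+1}|\ldots|a_m\ra\bigr) .
\end{equation*}
We have $W(a\otimes1)=0$ for $a\in C$. The remaining values of $W$ are
given below, by a formula of the type found by Dippell et al.\
\cite{DESW}. We write $a^{(1)}\otimes\cdots\otimes a^{(r)}$ for the
iterated coproduct of $C^+$, in which empty monomials are allowed, and
put $\la1\ra=0$.

\begin{proposition}
  For $a\in C^+$ and $r\ge1$,
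  \begin{equation*}
    W(a\otimes x_1\cdots x_r) = \sum_{\pi\in S_r} \pm\,
    \frac{\la sx_{\pi(1)}\,a^{(1)}|\ldots|sx_{\pi(r)}\,a^{(r)}\ra}
    {n_1n_2\cdots n_r} .
  \end{equation*}
  Here $n_i$ is the total weight of the $i$th and later entries, and
  the sign is that of the rearrangement of
  $a^{(1)},\ldots,a^{(r)},x_1,\ldots,x_r$ into
  $x_{\pi(1)},a^{(1)},\ldots,x_{\pi(r)},a^{(r)}$.
\end{proposition}
\begin{proof}
  Let $z\in C\otimes SL^+$, and write $\kappa z=c\otimes v$, with
  summation understood. We have
  $\delta_0j\kappa z=-(-1)^{|c'|}\la c'\ra\,j(c''\otimes v)$, and
  $q\delta_0j\kappa z=-\partial\kappa z$ by Lemma~\ref{compare}. From
  \eqref{recursion} and $kj=-j\kappa$, we obtain
  \begin{equation*}
    k\delta_0j\kappa z
    = j\kappa\partial\kappa z - \la c'\ra\, j\kappa(c''\otimes v) .
  \end{equation*}
  Since $\kappa\partial\kappa=\kappa$ and $kj\kappa=0$, this says that
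  $\Phi j\kappa z=\la c'\ra\,j\kappa(c''\otimes v)$. By
  \eqref{linear},
  \begin{equation*}
    Wz = \la c\ra\, g(v)+\la c'\ra\, W(c''\otimes v)
    = \la c^{(1)}\ra\, W(c^{(2)}\otimes v) .
  \end{equation*}
  This holds for $z\in SL$ as well, because $g=j\kappa$ there. So $Wz$
  depends only on $\kappa z$, and $W\sigma=0$.

  Now take $z=a\otimes x_1\cdots x_r$, of weight $n$, so that
  $\kappa z=\frac1n\sum_i\pm\,sx_i\,a\otimes
  x_1\cdots\widehat{x}_i\cdots x_r$. The terms of $Wz$ in which $sx_i$
  falls in $c^{(2)}$ add up to
  $\frac1n(-1)^{|a^{(1)}|}\la a^{(1)}\ra\,
  W\sigma(a^{(2)}\otimes x_1\cdots x_r)=0$. What remains is
  \begin{equation*}
    W(a\otimes x_1\cdots x_r) = \frac1n\sum_{i=1}^r \pm\,
    \la sx_i\,a^{(1)}\ra\,
    W(a^{(2)}\otimes x_1\cdots\widehat{x}_i\cdots x_r) ,
  \end{equation*}
  and the formula follows by induction on $r$.
\end{proof}

The dual statement, for the bar construction of a symmetric algebra,
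follows by transposition. If $V$ is a finite-dimensional complex and
$L=(sV)^*$ is abelian, then in each weight $\Omega CL$ is dual to the
bar construction $BSV$, and $SL$ is dual to the exterior coalgebra
$S(sV)$. Transposing Theorem~\ref{contraction} gives a contraction of
$BSV$ onto $S(sV)$, natural in $V$. By naturality, it extends to every
complex $V$, since $V$ is the directed union of its finite-dimensional
subcomplexes.

\end{document}
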